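\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\GG}{\boldsymbol{G}}
\newcommand{\KK}{\boldsymbol{K}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Sm}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Grad}{\nabla}
\newcommand{\Div}{\nabla \cdot}
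\newcommand{\Laplace}{\Delta}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof for a parabolic-elliptic model]{A short proof of existence,
uniqueness and regularity for a parabolic-elliptic model of magnetic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnetic relaxation, Stokes equations, Hardy inequality, Lipschitz domain.}
\subjclass[2020]{35M33, 35Q35, 76W05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McCormick, Robinson and Rodrigo on weak
solutions of two-dimensional magnetohydrodynamics without fluid inertia. It rests
on the estimate
\[
\norm{\uu}_{L^{\infty}} \leq c \norm{\BB}_{L^{2}} \norm{\BB}_{H^{1}},
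\]
which we obtain by integration by parts, even on Lipschitz domains. Existence,
uniqueness and smoothness in time then follow from one linear lemma, simultaneously
on bounded domains, the plane and the torus. No interpolation theory, compactness
argument or higher-order energy estimate is needed. The original statement has to
be qualified in four places, and we justify each qualification by a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{subequations}
\label{eqn:System}
\begin{align}
- \nu \Laplace \uu + \Grad p_{*} &= (\BB \cdot \Grad) \BB, \label{eqn:System-u} \\
\pd_{t} \BB + (\uu \cdot \Grad) \BB - \eta \Laplace \BB &= (\BB \cdot \Grad) \uu,
\label{eqn:System-B} \\
\Div \uu = \Div \BB &= 0
\end{align}
\end{subequations}
on a two-dimensional domain $\Omega$. A magnetic field $\BB$ drives a Stokes flow
with velocity $\uu$ and total pressure $p_{*}$, and is in turn carried by that flow.
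The viscosity $\nu$ and the resistivity $\eta$ are positive constants.

McCormick, Robinson and Rodrigo \cite[Theorem~1.1]{MRR} showed that square
integrable data give rise to a unique global weak solution, which is smooth for
positive times. Our aim is a simpler proof of their theorem, in the following form.

\begin{theorem}
\label{thm:Main}
Suppose that $\Omega$ is
\begin{itemize}
\item a bounded Lipschitz domain in $\R^{2}$, with $\uu = \BB = 0$ on $\pd\Omega$;
\item the plane $\R^{2}$; or
\item the torus $\T^{2} = \R^{2}/\mathbb{Z}^{2}$.
\end{itemize}
Let $\BB_{0} \in L^{2}(\Omega)$ be divergence-free and let $T>0$. Then
\eqref{eqn:System} has exactly one weak solution on $[0,T]$ with datum $\BB_{0}$
(Definition~\ref{def:Weak}). It satisfies
\[
\BB \in C([0,T];L^{2}) \cap L^{2}(0,T;H^{1}), \quad
\uu \in L^{2}(0,T;L^{\infty}), \quad \Grad\uu \in L^{2}(0,T;L^{2}),
\]
and it is smooth in $\Omega \times (0,T]$. Moreover:
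\begin{itemize}
\item[(i)] if $\pd\Omega$ is empty or of class $C^{2}$, then
$\uu \in L^{\infty}(0,T;L^{2,\infty}(\Omega))$;
\item[(ii)] if $\pd\Omega$ is empty or of class $C^{\infty}$, then
$\BB, \Grad\uu \in C^{\infty}((0,T];H^{k}(\Omega))$ for every $k \in \N$.
\end{itemize}
\end{theorem}

Unless $\Omega = \R^{2}$, Poincar\'e's inequality gives $\uu \in L^{2}(0,T;H^{1})$,
and turns (ii) into $\uu, \BB \in L^{\infty}(\eps,T;H^{k}) \cap L^{2}(\eps,T;H^{k+1})$
for all $\eps>0$ and all $k$. Uniqueness holds in a class containing that of
\cite{MRR}, since we do not assume (i).

Theorem~\ref{thm:Main} departs from the wording of \cite{MRR} (we always refer to
the preprint of March 2013) in four places. In each of them the literal assertion
is false, as we prove in Section~\ref{sec:Sharp}. On $\R^{2}$ the Sobolev norms of
$\uu$ must be homogeneous, as they are in \cite[\S4.2]{MRR}. On a bounded domain
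\eqref{eqn:System-B} must be tested against divergence-free fields, as it is in the
Galerkin scheme of \cite[\S4.1]{MRR}; on $\R^{2}$ and $\T^{2}$ it does hold in
$L^{2}(0,T;H^{-1})$. Finally, each of (i) and (ii) fails on a Lipschitz domain with
a re-entrant corner.

The model comes from Moffatt's proposal \cite{Moffatt85} to find stationary Euler
flows as long-time limits of magnetic fields. The obstacle in its analysis is that
the energy controls only $\Grad\uu$ in $L^{2}$, while the stress $\BB \otimes \BB$
is bounded in time only in $L^{1}$. In \cite{MRR} this is met by an estimate for
$\uu$ in the weak space $L^{2,\infty}$, taken from the theory of Green's functions,
and by a Ladyzhenskaya inequality for that space, proved by interpolation with BMO
(see \cite{MRR2} for more direct proofs). Two approximation schemes, the
Aubin--Lions lemma, a uniqueness argument and a hierarchy of energy estimates
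complete the proof. Kim and Kwon \cite{KK} extend this approach to fractional
dissipation on $\R^{d}$.

The closest work to ours avoids compactness by constructing mild solutions. Bae,
Kwon and Shin \cite{BKS} do this on $\R^{d}$, locally in time or for small data,
estimating $\uu$ by the Hardy--Littlewood--Sobolev inequality. Abe, Jeong,
Pasqualotto and Sato \cite[\S2]{AJPS} obtain global well-posedness in the energy
space on the torus; they also exploit boundedness of $\uu$ in a hyperviscous range
where it follows from Sobolev embedding. Both papers work with Fourier multipliers,
on domains without boundary.

We use instead the fact that $\uu$ is bounded for ordinary viscosity too, for an
elementary reason that is not affected by a rough boundary. The nonlinearity is then
a bounded cubic map on the energy space, and a single application of Gr\"onwall's
inequality controls both its differences and its derivative. The devices that turn
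this into a proof are classical. Solving a parabolic equation by the inverse
function theorem and an a priori bound is in the spirit of Kuksin \cite{Kuksin},
and deducing regularity from a rescaling of time is due to Masuda \cite{Masuda} and
Angenent \cite{Angenent}.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:Inequalities} fixes notation and collects three inequalities
for $H^{1}$ functions.
\item Section~\ref{sec:Stokes} proves the bound for $\uu$ in $L^{\infty}$.
\item Section~\ref{sec:Existence} deduces existence and uniqueness on all three
kinds of domain.
\item Section~\ref{sec:Regularity} proves smoothness and assertions (i) and (ii).
\item Section~\ref{sec:Sharp}, which is not part of the proof, gives the
counterexamples.
\end{itemize}

\section{The inequalities of Ladyzhenskaya and Hardy}
\label{sec:Inequalities}

Let $\VV$ be the space of smooth divergence-free fields with compact support in
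$\Omega$. Let $H$ and $V$ be its closures in $L^{2}$ and $H^{1}$, and $\Pi$ the
orthogonal projection of $L^{2}$ onto $H$. On our domains $V$ consists of all
divergence-free fields in $H^{1}_{0}(\Omega)$; see \cite[Chapter~I]{Temam}. We write
$(\cdot,\cdot)$ for the $L^{2}$ pairing, with
$(\ff,\Grad\bphi) = \sum_{i,j}\int f_{ij}\,\pd_{i}\phi_{j}$ for matrix fields, and
$(\ba \otimes \bb)_{ij} = a_{i}b_{j}$. Further, $D(x,r)$ is the open disc,
$y^{\perp} = (-y_{2},y_{1})$ and $\Grad^{\perp} = (-\pd_{2},\pd_{1})$. Constants
$c$ may depend on $\Omega$, $\nu$ and $\eta$.

It is convenient to abbreviate
\[
[\ba] := \norm{\ba}_{L^{2}}^{1/2} \norm{\ba}_{H^{1}}^{1/2}.
\]
The usual Ladyzhenskaya inequality \cite[Chapter~III, \S3]{Temam} then reads
\begin{equation}
\label{eqn:Lady}
\norm{\ba}_{L^{4}} \leq c\,[\ba], \qquad \ba \in V.
\end{equation}
On a bounded Lipschitz domain we also have Hardy's inequality
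\cite[\S1.4.4]{Grisvard}: with $d(x) = \operatorname{dist}(x,\pd\Omega)$,
\begin{equation}
\label{eqn:Hardy}
\norm{\ba/d}_{L^{2}} \leq c \norm{\Grad\ba}_{L^{2}}, \qquad \ba \in H^{1}_{0}(\Omega).
\end{equation}
The third inequality is the planar form of the familiar bound for the Coulomb energy
of the hydrogen atom.

\begin{lemma}
\label{lem:Coulomb}
For $\ba \in H^{1}(\R^{2})$ and every $x \in \R^{2}$,
\[
\int_{\R^{2}} \frac{|\ba(y)|^{2}}{|x-y|} \, \rd y
\leq 2 \norm{\ba}_{L^{2}} \norm{\Grad\ba}_{L^{2}}.
\]
\end{lemma}

\begin{proof}
The function $1/|x-y|$ is the divergence, in $y$, of the unit vector field
$(y-x)/|y-x|$. For $\ba \in C^{\infty}_{c}$, integration by parts therefore bounds
the integral by $2\int |\ba||\Grad\ba|$. The general case follows by density and
Fatou's lemma.
\end{proof}

\section{The Stokes operator and an estimate in $L^{\infty}$}
\label{sec:Stokes}

The velocity will lie in a space $W$, chosen to exclude constant fields. On a
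bounded domain $W = V$. On $\T^{2}$, $W$ consists of the fields in $V$ with mean
zero. On $\R^{2}$, it consists of the divergence-free $\uu \in H^{1}_{\mathrm{loc}}$
such that $\Grad\uu \in L^{2}$ and $r^{-2}\int_{D(0,r)}|\uu| \to 0$ as $r \to \infty$.
The last condition holds for every $\uu \in L^{2,\infty}$.

Given a matrix field $\ff \in L^{1} \cap L^{2}$, we look for $\uu \in W$ such that
\begin{equation}
\label{eqn:Stokes}
\nu (\Grad\uu,\Grad\bphi) = -(\ff,\Grad\bphi) \qquad \text{for all } \bphi \in \VV.
\end{equation}
If $\Omega \neq \R^{2}$, the Riesz representation theorem gives a unique solution.
On $\R^{2}$ a solution is given by
\begin{equation}
\label{eqn:Fourier}
\hat{\uu}(\xi) = \frac{i\,\xi \cdot \hat{\ff}(\xi)\xi^{\perp}}{\nu|\xi|^{4}}\,\xi^{\perp}.
\end{equation}
Indeed $|\xi|\hat{\uu} \in L^{2}$ and $\hat{\uu} \in L^{1} + L^{2}$, so that
$\Grad\uu \in L^{2}$ and $\uu \in C_{0} + L^{2}$. Uniqueness on $\R^{2}$ will follow
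from \eqref{eqn:Plane} below. In all cases we write $\uu = S\ff$, and we have (on
$\R^{2}$ by Plancherel's theorem)
\begin{equation}
\label{eqn:StokesEnergy}
\nu \norm{\Grad\uu}_{L^{2}}^{2} = -(\ff,\Grad\uu), \qquad \text{hence} \qquad
\nu \norm{\Grad\uu}_{L^{2}} \leq \norm{\ff}_{L^{2}}.
\end{equation}

In place of the Green's function of $\Omega$ we use a mean value inequality. It
comes from truncating the fundamental solution, an idea of Fujita \cite{Fujita}.

\begin{lemma}
\label{lem:MeanValue}
Let $\uu \in W$ solve \eqref{eqn:Stokes} and let $r>0$. For almost every $x$ with
$d(x)>r$,
\begin{equation}
\label{eqn:MeanValue}
|\uu(x)| \leq \frac{c}{r^{2}} \int_{D(x,r)} |\uu(y)| \, \rd y
+ c \int_{D(x,r)} \frac{|\ff(y)|}{|x-y|} \, \rd y,
\end{equation}
where $c$ depends only on $\nu$. (If there is no boundary then $d = \infty$, and
fields on $\T^{2}$ are regarded as periodic fields on $\R^{2}$.)
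\end{lemma}

\begin{proof}
Fix a unit vector $\be$ and put
\[
\Gamma(y) = \frac{\log|y|}{2\pi}, \qquad
\psi(y) = \tfrac12 (\be^{\perp} \cdot y)\,\Gamma(y), \qquad q = \be \cdot \Grad\Gamma.
\]
Then $\Laplace\psi = \be^{\perp} \cdot \Grad\Gamma$, and so
$-\Laplace\Grad^{\perp}\psi + \Grad q = \be\,\Laplace\Gamma = \be\,\delta$. Choose
$\chi \in C^{\infty}_{c}(D(0,1))$ equal to $1$ near the origin, and let
$\KK = \Grad^{\perp}(\chi\psi)$. This field is divergence-free,
$|\Grad\KK(y)| \leq c/|y|$, and
\[
-\Laplace\KK + \Grad(\chi q) = \be\,\delta - \GG
\qquad \text{with } \GG \in C^{\infty}_{c}(D(0,1)).
\]
Set $\KK_{r}(y) = \KK(y/r)$ and $\GG_{r}(y) = r^{-2}\GG(y/r)$. For
$\rho \in C^{\infty}_{c}(\{d>r\})$ the field $\bphi = \rho * \KK_{r}$ is admissible
in \eqref{eqn:Stokes} (on $\T^{2}$, after periodisation), and $-\Laplace\bphi$
differs from $\rho\be - \rho * \GG_{r}$ by the gradient of a test function. Since
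$\Div\uu = 0$ and $\rho$ is arbitrary, we get
\[
\be \cdot \uu(x) = \big(\uu,\GG_{r}(\cdot - x)\big)
- \nu^{-1}\big(\ff,\Grad\KK_{r}(\cdot - x)\big)
\]
for almost every $x$ with $d(x)>r$. Now use $|\GG_{r}| \leq c/r^{2}$ and
$|\Grad\KK_{r}(y)| \leq c/|y|$.
\end{proof}

On $\R^{2}$ we may let $r \to \infty$, which gives
\begin{equation}
\label{eqn:Plane}
|\uu(x)| \leq c \int_{\R^{2}} \frac{|\ff(y)|}{|x-y|} \, \rd y.
\end{equation}
We come to the main estimate.

\begin{proposition}
\label{prop:Key}
If $\ba,\bb \in V$ and $\uu = S(\ba \otimes \bb)$, then
\[
\norm{\uu}_{L^{\infty}} + \norm{\Grad\uu}_{L^{2}} \leq c\,[\ba][\bb].
\]
\end{proposition}

\begin{proof}
The bound on $\Grad\uu$ follows from \eqref{eqn:StokesEnergy} and \eqref{eqn:Lady}.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:Coulomb},
\[
\int \frac{|\ba(y)||\bb(y)|}{|x-y|} \, \rd y \leq c\,[\ba][\bb].
\]
Here, on a bounded domain, we extend $\ba$ and $\bb$ by zero. On $\T^{2}$ we
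integrate only over $D(x,1)$, and apply the lemma after multiplying by a cut-off.

By \eqref{eqn:Plane} this settles the case of $\R^{2}$. In the other cases it remains
to bound the first term in \eqref{eqn:MeanValue} by $c\norm{\Grad\uu}_{L^{2}}$. On
$\T^{2}$ take $r=1$ and use Poincar\'e's inequality. On a bounded domain take a
rational $r$ with $d(x)/2 \leq r < d(x)$. Then $d \leq 3r$ on $D(x,r)$, so by
\eqref{eqn:Hardy}
\[
\frac{1}{r^{2}} \int_{D(x,r)} |\uu|
\leq \frac{3}{r} \int_{D(x,r)} \frac{|\uu|}{d}
\leq 3\sqrt{\pi}\,\norm{\uu/d}_{L^{2}} \leq c\norm{\Grad\uu}_{L^{2}}. \qedhere
\]
\end{proof}

\section{Existence and uniqueness of weak solutions}
\label{sec:Existence}

\begin{definition}
\label{def:Weak}
A pair $(\uu,\BB)$ is a \emph{weak solution} of \eqref{eqn:System} on $[0,T]$ with
datum $\BB_{0}$ if $\BB \in L^{\infty}(0,T;H) \cap L^{2}(0,T;V)$ and, for almost
every $t$, the field $\uu(t) \in W$ solves \eqref{eqn:Stokes} with
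$\ff = \BB(t) \otimes \BB(t)$, while for all $\bphi \in \VV$
\begin{equation}
\label{eqn:Weak}
(\BB(t) - \BB_{0},\bphi) + \eta\int_{0}^{t} (\Grad\BB,\Grad\bphi) \, \rd s
= \int_{0}^{t} (\uu \otimes \BB - \BB \otimes \uu,\Grad\bphi) \, \rd s.
\end{equation}
\end{definition}

Thus $\uu = S(\BB \otimes \BB)$, and Proposition~\ref{prop:Key} gives
$\uu \in L^{2}(0,T;L^{\infty})$ and $\Grad\uu \in L^{2}(0,T;L^{2})$. As usual, de
Rham's theorem supplies a pressure for which \eqref{eqn:System-u} holds in
$L^{2}(0,T;H^{-1})$. On $\R^{2}$ and $\T^{2}$ every term of \eqref{eqn:Weak} vanishes
when $\bphi \in H^{1}$ is a gradient, because $\uu \otimes \BB - \BB \otimes \uu$ is
antisymmetric. There \eqref{eqn:System-B} therefore holds in $L^{2}(0,T;H^{-1})$ too.
Since \eqref{eqn:Weak} involves only $\Pi\BB_{0}$, we may assume that $\BB_{0} \in H$.

\begin{theorem}
\label{thm:Weak}
For every $\BB_{0} \in H$ and $T>0$ there is exactly one weak solution, and
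$\BB \in C([0,T];H)$.
\end{theorem}

\subsection{The equation as a cubic map}

Define $A \colon V \to V'$ by $\inner{A\zz}{\bphi} = (\Grad\zz,\Grad\bphi)$, and let
\[
X = \{\zz \in L^{2}(0,T;V) : \pd_{t}\zz \in L^{2}(0,T;V')\}, \qquad
Y = L^{2}(0,T;V') \times H.
\]
We need two standard linear facts. First, $X$ embeds continuously in $C([0,T];H)$,
and $\frac{\rd}{\rd t}\norm{\zz}_{L^{2}}^{2} = 2\inner{\pd_{t}\zz}{\zz}$ for
$\zz \in X$ \cite[Chapter~III, Lemma~1.2]{Temam}. Second,
$\zz \mapsto (\pd_{t}\zz + \eta A\zz,\zz(0))$ is an isomorphism from $X$ onto $Y$;
this is the theorem of J.-L.~Lions \cite[Theorem~10.9]{Brezis}.

For $\ba,\bb,\zz \in V$ define $N(\ba,\bb,\zz) \in V'$ by
\[
\inner{N(\ba,\bb,\zz)}{\bphi} = (\uu \otimes \zz - \zz \otimes \uu,\Grad\bphi),
\qquad \uu = S(\ba \otimes \bb),
\]
and write $N(\bb) = N(\bb,\bb,\bb)$. Proposition~\ref{prop:Key} gives
\begin{equation}
\label{eqn:N}
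\norm{N(\ba,\bb,\zz)}_{V'} \leq c\,[\ba][\bb]\norm{\zz}_{L^{2}}.
\end{equation}
Since $\norm{[\ba]}_{L^{4}(0,T)} \leq C\norm{\ba}_{X}$, the trilinear map $N$ is
bounded from $X^{3}$ to $L^{2}(0,T;V')$. Hence
\[
\Phi \colon X \to Y, \qquad
\Phi(\bb) = \big(\pd_{t}\bb + \eta A\bb - N(\bb),\ \bb(0)\big),
\]
is a continuous polynomial, and in particular smooth. By \eqref{eqn:N} again, any
weak solution has $\pd_{t}\BB \in L^{2}(0,T;V')$. So weak solutions correspond
exactly to the solutions $\BB \in X$ of $\Phi(\BB) = (0,\BB_{0})$.

For $\BB \in V$ and $\uu = S(\BB \otimes \BB)$ we have
\[
(\uu \otimes \BB,\Grad\BB) = 0, \qquad
(\BB \otimes \uu,\Grad\BB) = -(\BB \otimes \BB,\Grad\uu) = \nu\norm{\Grad\uu}_{L^{2}}^{2}.
\]
To justify the integrations by parts, keep the bounded field $\uu$ fixed and
approximate $\BB$ from $\VV$; the last equality is \eqref{eqn:StokesEnergy}. Every
weak solution therefore obeys the energy identity
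\begin{equation}
\label{eqn:Energy}
\norm{\BB(t)}_{L^{2}}^{2} + 2\int_{0}^{t} \left( \eta\norm{\Grad\BB}_{L^{2}}^{2}
+ \nu\norm{\Grad\uu}_{L^{2}}^{2} \right) \rd s = \norm{\BB_{0}}_{L^{2}}^{2}.
\end{equation}
Together with \eqref{eqn:N}, this bounds $\norm{\BB}_{X}$ in terms of
$\norm{\BB_{0}}_{L^{2}}$ and $T$.

\subsection{The linear lemma}

For $\ba,\bb,\zz \in X$ put
\begin{gather*}
L\zz = N(\zz,\ba,\ba) + N(\bb,\zz,\ba) + N(\bb,\bb,\zz), \\
\Lambda_{\ba,\bb}\,\zz = \big(\pd_{t}\zz + \eta A\zz - L\zz,\ \zz(0)\big).
\end{gather*}
By trilinearity,
\begin{equation}
\label{eqn:Difference}
\Phi(\ba) - \Phi(\bb) = \Lambda_{\ba,\bb}(\ba - \bb)
\qquad \text{and} \qquad \Phi'(\bb) = \Lambda_{\bb,\bb}.
\end{equation}

\begin{lemma}
\label{lem:Linear}
If $\norm{\ba}_{X}, \norm{\bb}_{X} \leq R$, then $\Lambda_{\ba,\bb} \colon X \to Y$
is an isomorphism, and its inverse has norm at most $C = C(R,T)$.
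\end{lemma}

\begin{proof}
Let $m(t) = \norm{\ba(t)}_{H^{1}} + \norm{\bb(t)}_{H^{1}}$, so that
$\norm{m}_{L^{2}(0,T)} \leq 2R$. By \eqref{eqn:N} and Young's inequality,
\begin{equation}
\label{eqn:L}
\norm{L\zz}_{V'} \leq Cm^{1/2}[\zz] + Cm\norm{\zz}_{L^{2}}
\leq \frac{\eta}{2}\norm{\zz}_{H^{1}} + Cm\norm{\zz}_{L^{2}}.
\end{equation}
Given $s \in [0,1]$ and $\zz \in X$, set $\hh = \pd_{t}\zz + \eta A\zz - sL\zz$.
Pairing with $\zz$ and using \eqref{eqn:L} gives
\[
\frac{\rd}{\rd t}\norm{\zz}_{L^{2}}^{2} + \frac{\eta}{2}\norm{\zz}_{H^{1}}^{2}
\leq C(1+m^{2})\norm{\zz}_{L^{2}}^{2} + C\norm{\hh}_{V'}^{2}.
\]
Gr\"onwall's inequality bounds $\zz$ in $L^{\infty}(0,T;H) \cap L^{2}(0,T;V)$, and
then \eqref{eqn:L} bounds $\pd_{t}\zz$. Thus
$\norm{\zz}_{X} \leq C\norm{(\hh,\zz(0))}_{Y}$, with $C$ independent of $s$. The
operator $\zz \mapsto (\hh,\zz(0))$ is invertible for $s=0$. By the uniform bound, a
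Neumann series carries invertibility to $s=1$ in finitely many equal steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Weak}}

Let $\BB$ and $\tilde{\BB}$ be weak solutions whose data have norm at most $M$. By
\eqref{eqn:Energy}, \eqref{eqn:Difference} and Lemma~\ref{lem:Linear},
\begin{equation}
\label{eqn:Lipschitz}
\norm{\BB - \tilde{\BB}}_{X} \leq C(M,T)\norm{\BB_{0} - \tilde{\BB}_{0}}_{L^{2}}.
\end{equation}
This proves uniqueness.

For existence, let $\Sigma$ be the set of $\BB_{0} \in H$ such that
$(0,\BB_{0}) \in \Phi(X)$. It contains $0$. It is open by the inverse function
theorem, since $\Phi'$ is invertible everywhere. It is closed, because by
\eqref{eqn:Lipschitz} a convergent sequence of data in $\Sigma$ gives a Cauchy
sequence in $X$, and $\Phi$ is continuous. As $H$ is connected, $\Sigma = H$. \qed

\section{Higher-order regularity and the weak $L^{2}$ bound}
\label{sec:Regularity}

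By uniqueness, the solutions on the intervals $[0,T]$ fit together to give a solution
for all $t \geq 0$. We write $\Sm(Z) = C^{\infty}((0,\infty);Z)$, and use freely that
bounded linear and bilinear maps preserve smoothness in $t$.

\subsection{Regularity in time}

\begin{proposition}
\label{prop:Time}
On every domain of Theorem~\ref{thm:Main} we have $\BB \in \Sm(V)$,
$\uu \in \Sm(L^{\infty})$ and $\Grad\uu \in \Sm(L^{2})$.
\end{proposition}

\begin{proof}
Fix $T>0$ and consider, for $(\lambda,\bb) \in \R \times X$, the equation
\[
\big(\pd_{t}\bb + \lambda(\eta A\bb - N(\bb)),\ \bb(0)\big) = (0,\BB_{0}).
\]
It holds at $(1,\BB)$, where the derivative of the left-hand side in $\bb$ is the
isomorphism $\Lambda_{\BB,\BB}$. The implicit function theorem gives a smooth curve
of solutions $\lambda \mapsto \bb_{\lambda} \in X$ near $\lambda = 1$. Now
$\bb_{\lambda}(t/\lambda)$ defines a weak solution on $[0,\lambda T]$, so
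$\bb_{\lambda}(t) = \BB(\lambda t)$ by uniqueness. Therefore
\[
\int_{0}^{\lambda T} \BB(t) \, \rd t = \lambda \int_{0}^{T} \bb_{\lambda}(t) \, \rd t
\]
is a smooth $V$-valued function of $\lambda$ near $1$. Its derivative is
$T\BB(\lambda T)$, and $T$ was arbitrary, so $\BB \in \Sm(V)$. The claims about $\uu$
follow from Proposition~\ref{prop:Key}.
\end{proof}

\subsection{Regularity in space}

We can now move $\pd_{t}\BB$ to the right-hand side and regard both equations as
stationary Stokes problems. We use the classical estimates for these, which are the
Calder\'on--Zygmund inequalities on $\R^{2}$ and $\T^{2}$, and are due to Cattabriga
on bounded domains; see \cite[Chapter~I, \S2]{Temam} and
\cite[\S\S IV.2, IV.4, IV.6]{Galdi}.

\begin{theorem}[Classical Stokes estimates]
\label{thm:Classical}
Let $k \geq 0$ and $1<p<\infty$. Suppose that $\vv \in V \cup W$ and
$\bg \in W^{k,p}$ satisfy $(\Grad\vv,\Grad\bphi) = (\bg,\bphi)$ for all
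$\bphi \in \VV$. If $\pd\Omega$ is empty or of class $C^{k+2}$, then
\[
\norm{\Grad^{2}\vv}_{W^{k,p}} \leq c_{k,p}\norm{\bg}_{W^{k,p}}.
\]
On any bounded domain, for $\bg \in W^{k,p}_{\mathrm{loc}}$ and
$\Omega' \Subset \Omega'' \Subset \Omega$,
\[
\norm{\Grad^{2}\vv}_{W^{k,p}(\Omega')}
\leq C\big(\norm{\bg}_{W^{k,p}(\Omega'')} + \norm{\vv}_{H^{1}(\Omega)}\big).
\]
\end{theorem}

Note that $\Grad\vv \in L^{2}$, and that $\Grad\vv$ has mean zero if
$\Omega \neq \R^{2}$. So the first estimate and Sobolev's inequality give
\begin{equation}
\label{eqn:L4}
\norm{\Grad\vv}_{L^{4}} \leq c\norm{\Grad^{2}\vv}_{L^{4/3}} \leq c\norm{\bg}_{L^{4/3}}.
\end{equation}

\begin{proposition}
The solution is smooth in $\Omega \times (0,\infty)$. If $\pd\Omega$ is empty or of
class $C^{\infty}$, then $\BB, \Grad\uu \in \Sm(H^{k})$ for every $k$.
\end{proposition}

\begin{proof}
We start with the second claim. The fields $\nu\uu$ and $\eta\BB$ solve Stokes
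problems with respective right-hand sides
\[
\bg_{1} = (\BB \cdot \Grad)\BB, \qquad
\bg_{2} = (\BB \cdot \Grad)\uu - (\uu \cdot \Grad)\BB - \pd_{t}\BB.
\]
By Proposition~\ref{prop:Time}, $\bg_{1} \in \Sm(L^{4/3})$, so
$\Grad\uu \in \Sm(L^{4})$ by \eqref{eqn:L4}. Hence $\bg_{2} \in \Sm(L^{2})$, and
$\BB \in \Sm(H^{2})$.

Suppose that $\BB \in \Sm(H^{k})$ with $k \geq 2$. Since $H^{k}$ is an algebra,
$\bg_{1} = \Div(\BB \otimes \BB) \in \Sm(H^{k-1})$, so $\Grad\uu \in \Sm(H^{k})$. As
$\uu \in \Sm(L^{\infty})$, this gives $\uu \in \Sm(W^{k-1,\infty})$. Hence
$\bg_{2} \in \Sm(H^{k-1})$, and $\BB \in \Sm(H^{k+1})$. The claim follows by induction.

On a Lipschitz domain the same steps hold in the corresponding local spaces, by the
interior estimate in Theorem~\ref{thm:Classical}.
\end{proof}

\subsection{The weak $L^{2}$ bound}

Only (i), which has played no part so far, remains. Recall that
$\norm{\uu}_{L^{2,\infty}} = \sup_{\alpha>0} \alpha\,|\{|\uu|>\alpha\}|^{1/2}$.

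\begin{proposition}
\label{prop:WeakL2}
If $\pd\Omega$ is empty or of class $C^{2}$, then
$\norm{S\ff}_{L^{2,\infty}} \leq c\norm{\ff}_{L^{1}}$ for all
$\ff \in L^{1} \cap L^{2}$.
\end{proposition}

\begin{proof}
Let $\uu = S\ff$, and let $E \subset \{|\uu|>\alpha\}$ have finite measure. Since
$\alpha|E| \leq \int_{E}|\uu|$, it suffices to show that
$\int_{E}|\uu| \leq c|E|^{1/2}\norm{\ff}_{L^{1}}$. On $\R^{2}$ this follows from
\eqref{eqn:Plane}, because $\int_{E}|x-y|^{-1}\,\rd x \leq 2(\pi|E|)^{1/2}$.

Otherwise put $\bg = \mathbf{1}_{E}\,\uu/|\uu|$, and let $\vv \in W$ satisfy
$\nu(\Grad\vv,\Grad\bphi) = (\bg,\bphi)$ for all $\bphi \in W$. Then
$\int_{E}|\uu| = \nu(\Grad\vv,\Grad\uu) = -(\ff,\Grad\vv)$. The Gagliardo--Nirenberg
inequality, \eqref{eqn:L4} and Theorem~\ref{thm:Classical} (on $\T^{2}$, with the
mean of $\bg$ removed) give
\[
\norm{\Grad\vv}_{L^{\infty}}
\leq c\norm{\Grad\vv}_{L^{4}}^{1/2}\norm{\Grad^{2}\vv}_{L^{4}}^{1/2}
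\leq c\norm{\bg}_{L^{4/3}}^{1/2}\norm{\bg}_{L^{4}}^{1/2} = c|E|^{1/2}. \qedhere
\]
\end{proof}

With $\ff = \BB(t) \otimes \BB(t)$ and \eqref{eqn:Energy} we obtain
$\norm{\uu(t)}_{L^{2,\infty}} \leq c\norm{\BB_{0}}_{L^{2}}^{2}$.
Theorem~\ref{thm:Main} is now proved.

\section{Necessity of the qualifications}
\label{sec:Sharp}

We finish by showing that none of the four qualifications listed after
Theorem~\ref{thm:Main} can be dropped.

\subsection{The velocity on $\R^{2}$}

\begin{proposition}
If $\Omega = \R^{2}$ and $\int \BB_{0} \otimes \BB_{0}$ is not a multiple of the
identity, then $\uu(t) \notin L^{2}$ for all small $t>0$.
\end{proposition}

The hypothesis holds for $\BB_{0} = \Grad^{\perp}\psi$ whenever
$\psi \in C^{\infty}_{c}$ and $\norm{\pd_{1}\psi}_{L^{2}} \neq \norm{\pd_{2}\psi}_{L^{2}}$.

\begin{proof}
Let $\ff = \BB(t) \otimes \BB(t)$. For small $t$ the symmetric matrix $\hat{\ff}(0)$
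is not a multiple of the identity, so $\be \cdot \hat{\ff}(0)\be^{\perp} \neq 0$ for
some $\be$. As $\hat{\ff}$ is continuous, \eqref{eqn:Fourier} shows that
$|\xi||\hat{\uu}(\xi)|$ is bounded below on a small sector with vertex $0$. Thus
$\hat{\uu} \notin L^{2}$.
\end{proof}

\subsection{Test functions on a bounded domain}

The next lemma will be used twice.

\begin{lemma}
\label{lem:Moment}
Let $\Omega$ be a bounded Lipschitz domain, let $\bzeta \in L^{3}$ satisfy
$\Pi\bzeta \neq 0$, and take $\BB_{0} = \delta\,\Pi\bzeta$. If $\delta>0$ is small,
then the identity
\begin{equation}
\label{eqn:Moment}
\frac{\rd}{\rd t}(\BB,\bzeta) = \big((\BB \cdot \Grad)\uu - (\uu \cdot \Grad)\BB,\ \bzeta\big)
\end{equation}
fails on a set of times of positive measure.
\end{lemma}

\begin{proof}
By \eqref{eqn:Energy} and Poincar\'e's inequality, $\BB(t) \to 0$ in $L^{2}$ as
$t \to \infty$. So the left-hand side has integral
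$-\delta\norm{\Pi\bzeta}_{L^{2}}^{2}$ over $(0,\infty)$. Since $V \subset L^{6}$, the
right-hand side is at most
$c\norm{\bzeta}_{L^{3}}\norm{\Grad\uu}_{L^{2}}\norm{\Grad\BB}_{L^{2}}$ in modulus,
and its integral is $O(\delta^{2})$ by \eqref{eqn:Energy}.
\end{proof}

\begin{proposition}
On the unit disc there are $\BB_{0} \in H$ and $T>0$ for which \eqref{eqn:System-B}
does not hold in $L^{2}(0,T;H^{-1})$.
\end{proposition}

\begin{proof}
The field $\bzeta = (1-|x|^{2},0) \in H^{1}_{0}$ has non-zero curl, so
$\Pi\bzeta \neq 0$. For $\bb \in V$ we have
$(\Grad\bb,\Grad\bzeta) = 4(\bb,\Grad x_{1}) = 0$. If \eqref{eqn:System-B} held in
$H^{-1}$ for almost all $t>0$, testing it with $\bzeta$ would give
\eqref{eqn:Moment}, contrary to Lemma~\ref{lem:Moment}.
\end{proof}

\subsection{A re-entrant corner}

\begin{proposition}
Let $\Omega = \{0<r<1,\ |\theta|<\alpha\}$ in polar coordinates, where
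$\alpha = 3\pi/4$.
\begin{itemize}
\item[(a)] There are $\BB_{0} \in H$ and $T>\eps>0$ such that
$\BB \notin L^{2}(\eps,T;H^{2})$.
\item[(b)] For every $T>0$ there is $\BB_{0} \in H$ such that
$\uu \notin L^{\infty}(0,T;L^{1})$, and hence $\uu \notin L^{\infty}(0,T;L^{2,\infty})$.
\end{itemize}
\end{proposition}

In particular the estimate of Proposition~\ref{prop:WeakL2}, which \cite[\S3]{MRR}
uses on all bounded Lipschitz domains, fails on this one.

\begin{proof}
We use the classical corner flows of \cite{DM,Moffatt64}. By the intermediate value
theorem there is $\mu \in (\frac12,\frac23)$ with $\sin(3\pi\mu/2) = \mu$. Put
\[
F(\theta) = \cos((1-\mu)\alpha)\cos((1+\mu)\theta)
- \cos((1+\mu)\alpha)\cos((1-\mu)\theta).
\]
Then $F$ is even, $F \not\equiv 0$, $F(\alpha) = 0$ and
$F'(\alpha) = -\sin 2\mu\alpha - \mu\sin 2\alpha = 0$. The functions
$\psi_{\pm} = r^{1\pm\mu}F(\theta)$ are biharmonic, so
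$\Laplace\Grad^{\perp}\psi_{\pm} = \Grad q_{\pm}$ with $q_{\pm}$ homogeneous of degree
$\pm\mu-1$. With $\chi$ as in the proof of Lemma~\ref{lem:MeanValue}, set
\[
\vv_{\pm} = \Grad^{\perp}(\chi\psi_{\pm}), \qquad
\bg_{\pm} = -\Laplace\vv_{\pm} + \Grad(\chi q_{\pm}).
\]
The fields $\bg_{\pm}$ vanish near the corner and are bounded. The fields $\vv_{\pm}$
vanish on $\pd\Omega \setminus \{0\}$ and are homogeneous of degree $\pm\mu$ near the
corner. Thus $\vv_{+} \in V$, while $\vv_{-} \in L^{3} \setminus H^{1}$. Also
$\vv_{-} \in H$, because $\chi\psi_{-} \in H^{1}_{0}$.

\smallskip
(a) Let $\ww \in V$ satisfy $(\Grad\ww,\Grad\bphi) = (\bg_{-},\bphi)$ for all
$\bphi \in V$. Then $\bzeta = \vv_{-} - \ww$ is a non-zero element of $H \cap L^{3}$.
We claim that $(\Laplace\bb,\bzeta) = 0$ for every $\bb \in V \cap H^{2}$.

Let $\gamma_{\rho}$ be the arc $\Omega \cap \{r=\rho\}$. By Green's formula, and
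because $\bb$ vanishes at the ends of $\gamma_{\rho}$,
\[
\bigg| \int_{\Omega \cap \{r>\rho\}} (\Laplace\bb \cdot \vv_{-} + \bb \cdot \bg_{-}) \bigg|
\leq \frac{c}{\rho^{\mu}} \int_{\gamma_{\rho}} \Big(|\Grad\bb| + \frac{|\bb|}{\rho}\Big)
\leq \frac{c}{\rho^{\mu}} \int_{\gamma_{\rho}} |\Grad\bb|.
\]
The integral of the last expression against $\rd\rho/\rho$ is
$c\int_{\Omega} r^{-1-\mu}|\Grad\bb|$, which is finite since $\Grad\bb \in L^{6}$ and
$r^{-1-\mu} \in L^{6/5}$. So that expression tends to zero along some sequence
$\rho \to 0$. This gives
$(\Laplace\bb,\vv_{-}) = -(\bb,\bg_{-}) = (\Laplace\bb,\ww)$, as claimed.

Whenever $\BB(t) \in H^{2}$, all terms of \eqref{eqn:System-B} lie in $L^{2}$. We may
then test with $\bzeta \in H$, and the claim yields \eqref{eqn:Moment}. For the datum
of Lemma~\ref{lem:Moment}, therefore, $\BB(t) \notin H^{2}$ on a set of positive measure.

\smallskip
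(b) Let $Q(\bb) = (\bb \otimes \bb,\Grad\vv_{+})$, a continuous quadratic form on
$L^{4}$. By \eqref{eqn:Stokes}, $Q(\BB(t)) = -\nu(\uu(t),\bg_{+})$. If (b) were false,
the sets
\[
Z_{n} = \{\BB_{0} \in H : |Q(\BB(t))| \leq n \text{ for almost every } t \in (0,T)\}
\]
would cover $H$. They are closed by \eqref{eqn:Lipschitz}, so by Baire's theorem some
$Z_{n}$ contains an open ball $U$ of $H$.

Let $\BB_{0} \in U \cap V$. By \eqref{eqn:N},
$\norm{\pd_{t}\BB}_{V'} \leq C\norm{\Grad\BB}_{L^{2}}$, so \eqref{eqn:Energy} gives
\[
\eta\int_{0}^{t} \norm{\Grad\BB}_{L^{2}}^{2} \, \rd s
\leq (\BB_{0} - \BB(t),\BB_{0})
\leq C\norm{\BB_{0}}_{H^{1}} \int_{0}^{t} \norm{\Grad\BB}_{L^{2}} \, \rd s.
\]
Hence $\BB(t_{j})$ is bounded in $V$ along some sequence $t_{j} \downarrow 0$, and
$\BB(t_{j}) \to \BB_{0}$ in $L^{4}$ by \eqref{eqn:Lady}. Since $Q(\BB(t))$ is
continuous for $t>0$, it follows that $|Q| \leq n$ on $U \cap V$. The identity
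$2Q(\bb) = Q(\BB_{0}+\bb) + Q(\BB_{0}-\bb) - 2Q(\BB_{0})$ now shows that
\begin{equation}
\label{eqn:Q}
|Q(\bb)| \leq C\norm{\bb}_{L^{2}}^{2} \qquad \text{for all } \bb \in V.
\end{equation}

Take a divergence-free $\ba \in C^{\infty}_{c}(\R^{2})$ such that
$\int \ba \otimes \ba$ has distinct eigenvalues $m_{1}$ and $m_{2}$. Given
$x_{0} = (r,\theta) \in \Omega$ near the corner, rotate $\ba$ so that
$\be = x_{0}/|x_{0}|$ is an eigenvector for $m_{1}$. The fields
$\bb_{\rho}(x) = \rho^{-1}\ba((x-x_{0})/\rho)$ lie in $V$ for small $\rho$ and have
the same $L^{2}$ norm as $\ba$. Since $\Div\vv_{+} = 0$,
\[
\lim_{\rho \to 0} Q(\bb_{\rho}) = (m_{1}-m_{2})\,\be \cdot \Grad\vv_{+}(x_{0})\be
= (m_{2}-m_{1})\,\mu\,r^{\mu-1}F'(\theta).
\]
If $F'(\theta) \neq 0$ this is unbounded as $r \to 0$, contradicting \eqref{eqn:Q}.
\end{proof}

\end{document}
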